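\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\SVC}{SVC}
\DeclareMathOperator{\MSVC}{MSVC}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\E}{E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries Improved Bounds on Approximability of\\ Minimum Sum Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In Minimum Sum Vertex Cover one orders the vertices of a graph, and every edge pays the position of its earlier endpoint. Assuming the Unique Games Conjecture, we show that the problem is NP-hard to approximate within $1.244$. The best previous bound, due to Stankovi\'c, was $1.0748$.

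We also show that the ratio $16/9$ of Bansal, Batra, Farhadi, and Tetali, which equals the integrality gap of the natural linear program, is not optimal: semidefinite programming gives a randomized $5/3$-approximation.

For regular graphs, we raise the hardness from $1.0157$ to $1.0447$ and lower the approximation ratio from $1.184$ to $1.156$.
\end{abstract}

\section{Introduction}
An instance of Minimum Sum Vertex Cover (MSVC) is a graph $G=(V,E)$ whose vertices are to be visited one per time step. An edge is covered as soon as one of its endpoints is visited, and we look for the order that makes the sum of the cover times smallest.

The study of its approximability began with Feige, Lov\'asz, and Tetali \cite{FLT04}, who gave a $2$-approximation and proved hardness for an unspecified constant above $1$. Barenholz, Feige, and Peleg \cite{BFP06} went slightly below $2$. Bansal, Batra, Farhadi, and Tetali \cite{BBFT21} then reached $16/9$, and showed that their linear program cannot do better. Explicit hardness was obtained by Stankovi\'c \cite{Sta22}, who ruled out the ratio $1.0748$ under the Unique Games Conjecture of Khot \cite{Kho02}. To our knowledge these two bounds have not been improved since; see the recent account in \cite{BDMOS26}. Our main result strengthens the hardness.

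\begin{theorem}\label{thm:main}
Under the Unique Games Conjecture, it is NP-hard to approximate MSVC within $1.244$, even on simple unweighted graphs.
\end{theorem}

A proof of the conjecture has been announced in the preprint \cite{OAI26}, and with it our hardness results become unconditional. We do not rely on that work.

For Vertex Cover and for Minimum Sum Set Cover, the hardness threshold is the integrality gap of the natural linear program. One would therefore hope to push Theorem~\ref{thm:main} all the way to $16/9$. Our second result shows that this is impossible unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\begin{theorem}\label{thm:alg}
There is a randomized polynomial time algorithm which, with high probability, approximates MSVC within $5/3$.
\end{theorem}

For regular graphs, \cite{Sta22} proved hardness $1.0157$ and gave a $1.225$-approximation, which Biniaz, De Carufel, Maheshwari, Odak, and Smid \cite{BDMOS26} improved to $1.184$. We improve on both sides.

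\begin{theorem}\label{thm:reghard}
Under the Unique Games Conjecture, it is NP-hard to approximate MSVC on simple regular graphs within any factor below $\frac{9}{10}+\frac{9}{5\pi}\arcsin\frac14=1.0447\ldots$
\end{theorem}

\begin{theorem}\label{thm:regalg}
There is a randomized polynomial time algorithm for MSVC on regular graphs with expected approximation ratio at most $1.156$.
\end{theorem}

We do not determine the optimal ratio. It lies between $1.244$ and $5/3$ in general, and between $1.0447$ and $1.156$ for regular graphs. Our proofs use numerical values of explicit Gaussian integrals in two places: one integral in Section~\ref{sec:nonreg}, and the bivariate normal probabilities tabulated in the appendix.

\subsection{Techniques and Proof Ideas}
The hardness proof has the same two stages as in \cite{Sta22}. We first produce regular graphs by the long code reduction of Khot, Kindler, Mossel, and O'Donnell \cite{KKMO07}. We then take a disjoint union of such graphs with different weights, an idea which goes back to \cite{FLT04,BHK99}.

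In \cite{Sta22} the weights are found by a computer search. We give the $j$-th copy weight $j^{-2}$; a power law also underlies the integrality gap in \cite{BBFT21}. This union can be analyzed in closed form. If the best ordering of one copy covers edges at rate $d(t)$ at relative time $t\in[0,1]$, then the cost of $K$ copies is about $\big(\int_0^1\sqrt{d(t)}\,dt\big)^2\ln K$. The square root rewards intervals on which $d$ vanishes, so in the completeness case we want a large independent set. We get one, as Austrin, Khot, and Safra \cite{AKS11} do, by forbidding a pair of symbols in the test. Our test has three classes of symbols and never pairs a class with itself. This makes the graph almost $3$-colorable, and we visit one color after another.

For the algorithm, consider the linear programming solutions on which the analysis of \cite{BBFT21} is tight. In them, both endpoints of an edge are visited with probability $1/2$, and the edge is covered with probability $1$. The two events are thus complementary, a fact which independent rounding ignores. We solve a semidefinite relaxation, and give each vertex a Gaussian variable that represents the event that it comes before its own median time. As in the rounding of Raghavendra and Tan \cite{RT12}, thresholding these variables gives prescribed marginals, and we take the marginals from a kernel in the sense of \cite{BBFT21}. On the tight edges the two Gaussians are opposite, which allows a cheaper kernel. To control the number of visited vertices we use the conditioning technique of \cite{BRS11,RT12}. It handles only a bounded range of time scales, so we cut the time axis into windows and solve each one separately.

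\subsection{Organization}
Section~\ref{sec:prelim} collects notation and known facts. Section~\ref{sec:hard} gives the reduction to weighted graphs, and Section~\ref{sec:weights} removes the weights and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:reghard}. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}, with one inequality deferred to the appendix, and Theorem~\ref{thm:regalg} in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. For a simple graph $G=(V,E)$ on $n$ vertices and $S\subseteq V$, let $U(S)$ be the number of edges with no endpoint in $S$. The cost of an ordering $\sigma\colon[n]\to V$ is
\[
\SVC_G(\sigma)=\sum_{\{u,v\}\in E}\min(\sigma^{-1}(u),\sigma^{-1}(v))=\sum_{t=0}^{n-1}U(\sigma([t])),
\]
and $\MSVC(G)$ is the minimum of this cost.

A \emph{weighted graph} on $V$ is a nonzero symmetric nonnegative matrix $M$, where diagonal entries are allowed. It is \emph{regular} if all rows have the same sum. For $f\colon V\to[0,1]$ we put
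\[
w(f)=\frac{\sum_{u,v}M_{uv}f(u)f(v)}{\sum_{u,v}M_{uv}},
\]
and $w(S)=w(1_S)$ for $S\subseteq V$. In a simple graph, $w(S)$ is the fraction of edges inside $S$. In the reduction it is convenient to let vertices be visited gradually.

\begin{definition}
A \emph{schedule} is a family of functions $f_t\colon V\to[0,1]$, $t\in[0,1]$, which is pointwise nonincreasing in $t$ and satisfies $\E_v f_t(v)=1-t$. Here $f_t(v)$ is the part of $v$ not yet visited. The cost of the schedule is $\int_0^1w(f_t)\,dt$, and $\val(G)$ is the infimum of this cost.
\end{definition}

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. For standard normal $X,Y$ that are jointly normal with correlation $\rho$, let
\[
\Gamma_\rho(a,b)=\Pr[\Phi(X)\le a,\ \Phi(Y)\le b],\qquad \Gamma_\rho(a)=\Gamma_\rho(a,a).
\]

\begin{fact}\label{fact:gauss}
The following hold.
\begin{itemize}
\item[(a)] $\Gamma_\rho(a,b)$ is nondecreasing in $a,b,\rho$. Also $\Gamma_0(a,b)=ab$ and $\Gamma_\rho(\frac12)=\frac14+\frac{\arcsin\rho}{2\pi}$.
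\item[(b)] $\Gamma_\rho(a)$ is convex. For $|\rho|<1$ its derivative is $2\Phi(\kappa\Phi^{-1}(a))$, where $\kappa=\sqrt{(1-\rho)/(1+\rho)}$.
\item[(c)] For fixed $a+b$, the value $\Gamma_\rho(a,b)$ is nonincreasing in $|a-b|$.
\item[(d)] If $\rho\le0$, then $\Gamma_\rho(a,b)$ is convex in $a$, and $\Gamma_\rho(a)\le4a^2\Gamma_\rho(\frac12)$ for $a\le\frac12$.
\item[(e)] $|\Gamma_\rho(a,b)-ab|\le|\rho|\sqrt{a(1-a)b(1-b)}$.
\end{itemize}
\end{fact}
\begin{proof}
Part (a) is classical, and (e) is Gebelein's inequality \cite{Geb41} for two indicator functions. By continuity we may assume $|\rho|<1$. Then
\[
\frac{\partial}{\partial a}\Gamma_\rho(a,b)=\Phi\Big(\frac{\Phi^{-1}(b)-\rho\,\Phi^{-1}(a)}{\sqrt{1-\rho^2}}\Big),
\]
from which (b), (c) and the first half of (d) are immediate. If $\rho\le0$ then $\kappa\ge1$, so $\Gamma_\rho''(a)=2\kappa e^{-(\kappa^2-1)\Phi^{-1}(a)^2/2}$ is nondecreasing on $(0,\frac12]$. Hence so is $\Gamma_\rho(a)/a^2=\int_0^1(1-s)\Gamma''_\rho(sa)\,ds$.
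\end{proof}

A \emph{Unique Games instance} $\Lambda$ consists of a biregular bipartite multigraph $(\mathcal U\sqcup\mathcal V,\mathcal E)$ and a permutation $\pi_e$ of $[L]$ for each edge. A labeling $z\colon\mathcal U\sqcup\mathcal V\to[L]$ satisfies $e=(u,v)$ if $\pi_e(z(u))=z(v)$, and $\Opt(\Lambda)$ is the largest fraction of edges that can be satisfied. We use the conjecture in its standard regular form, as in \cite{Sta22}.

\begin{conjecture}[Unique Games Conjecture]
For each $\gamma>0$ there is $L$ for which it is NP-hard to tell instances with $\Opt(\Lambda)\ge1-\gamma$ from instances with $\Opt(\Lambda)\le\gamma$.
\end{conjecture}

Let $\Omega$ be a finite set with the uniform measure. For $g\colon\Omega^L\to[0,1]$, the low-degree influence $\Inf_i^{\le k}(g)$ is the sum of the squared Fourier coefficients of $g$ that have degree at most $k$ and involve coordinate $i$. It is convex in $g$, it is at most $1$, and $\sum_i\Inf^{\le k}_i(g)\le k$. The \emph{spectral radius} of a symmetric Markov operator is the largest absolute value of an eigenvalue on functions of mean zero.

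\begin{theorem}[Dinur, Mossel, and Regev {\cite[Theorem 3.1]{DMR09}}]\label{thm:dmr}
Let $T$ be a symmetric Markov operator on $\Omega$ with spectral radius $\lambda<1$. For each $\varepsilon>0$ there are $\delta>0$ and $k$ such that, for all $L$, every $g\colon\Omega^L\to[0,1]$ with $\max_i\Inf^{\le k}_i(g)<\delta$ satisfies $\langle g,T^{\otimes L}g\rangle\ge\Gamma_{-\lambda}(\E g)-\varepsilon$.
\end{theorem}

\section{Hardness Reduction}\label{sec:hard}
In this section we show that $\val(G)$ is hard to approximate, first on regular weighted graphs and then, with a larger gap, on general ones.

\subsection{From Unique Games to Regular Weighted Graphs}
Fix a rational $q\in(\frac12,\frac23]$ and let $\rho=-(1-q)/q$, so that $\frac12\le|\rho|<1$. Let $\Omega$ be the disjoint union of classes $\Omega_1,\Omega_2,\Omega_3$ of measures $q/2$, $q/2$, $1-q$. A step of the Markov operator $T$ chooses a new class according to the matrix
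\[
\begin{pmatrix}0&1-|\rho|&|\rho|\\ 1-|\rho|&0&|\rho|\\ 1/2&1/2&0\end{pmatrix},
\]
and then a uniform element of that class. Since $q|\rho|=1-q$, the operator is symmetric. The function $1_{\Omega_1}-1_{\Omega_2}$ has eigenvalue $-(1-|\rho|)$, and $1_{\Omega_3}-(1-q)$ has eigenvalue $\rho$. Functions with mean zero on each class have eigenvalue $0$. The spectral radius is therefore $|\rho|$.

\begin{theorem}\label{thm:red}
For each $\varepsilon>0$ there is $\gamma>0$ such that, for every fixed $L$, a polynomial time reduction maps Unique Games instances $\Lambda$ to regular weighted graphs $G$ with polynomially bounded integer weights and the following properties.
\begin{itemize}
\item \emph{Completeness:} If $\Opt(\Lambda)\ge1-\gamma$, then $V$ splits into sets $V_1,V_2,V_3$ of relative sizes $q/2$, $q/2$, $1-q$, with $w(V_2\cup V_3)\le1-q+\varepsilon$ and $w(V_3)\le\varepsilon$.
\item \emph{Soundness:} If $\Opt(\Lambda)\le\gamma$, then $w(f)\ge\Gamma_\rho(\E f)-\varepsilon$ for all $f\colon V\to[0,1]$.
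\end{itemize}
\end{theorem}
\begin{proof}
Take $\delta,k$ from Theorem~\ref{thm:dmr} with error $\varepsilon/2$, and let $\gamma<\min(\varepsilon/2,\varepsilon\delta^2/(8k))$. Let $V=\mathcal V\times\Omega^L$. Choose a uniform $u\in\mathcal U$, two independent uniform edges $e_1=(u,v_1)$ and $e_2=(u,v_2)$ at $u$, a uniform $x\in\Omega^L$, and $y$ by applying $T^{\otimes L}$ to $x$. The weight of a pair of vertices is the probability that it equals
\[
\big((v_1,x\circ\pi_{e_1}^{-1}),\ (v_2,y\circ\pi_{e_2}^{-1})\big).
\]
This distribution is symmetric and has uniform marginals, so $G$ is regular. The probabilities have a common denominator of polynomial size, which we clear.

For completeness, let $z$ satisfy a $1-\gamma$ fraction of the edges, and put $V_j=\{(v,x)\mid x_{z(v)}\in\Omega_j\}$. With probability at least $1-2\gamma$ both $e_1$ and $e_2$ are satisfied, and then the parts containing the two endpoints are given by the classes of $x_{z(u)}$ and $y_{z(u)}$. These classes are distinct. So they are never both $\Omega_3$, and one of them is $\Omega_1$ with probability $q$.

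For soundness, let $g_u(x)=\E_{e=(u,v)}f(v,x\circ\pi_e^{-1})$, so that $w(f)=\E_u\langle g_u,T^{\otimes L}g_u\rangle$ and $\E_u\E g_u=\E f$. Call $u$ \emph{influential} if $\Inf_i^{\le k}(g_u)\ge\delta$ for some $i$, and label it by such an $i$. By convexity, at least a $\delta/2$ fraction of the edges $e=(u,v)$ at an influential $u$ have $\Inf^{\le k}_{\pi_e(i)}(f(v,\cdot))\ge\delta/2$. Each $v$ has at most $2k/\delta$ coordinates with influence this large, and we label $v$ by a random one of them, if there is any.

If an $\varepsilon/2$ fraction of $\mathcal U$ were influential, this labeling would satisfy at least an $\varepsilon\delta^2/(8k)>\gamma$ fraction of the edges in expectation. So the fraction is smaller. Theorem~\ref{thm:dmr} and Fact~\ref{fact:gauss}(b) now give
\[
w(f)\ge\E_u\Gamma_\rho(\E g_u)-\varepsilon\ge\Gamma_\rho(\E f)-\varepsilon.\qedhere
\]
\end{proof}

Let us see what this gives for regular graphs. Take $q=2/3$ and $\rho=-1/2$. In the completeness case, visit $V_1$, $V_2$, $V_3$ in turn, each at a uniform rate. On each third of $[0,1]$ the function $w(f_t)$ is a convex quadratic, so it lies below its chord. Hence
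\begin{equation}\label{eq:regyes}
\val(G)\le\frac13\cdot\frac{1+1/3}{2}+\frac13\cdot\frac{1/3}{2}+\varepsilon=\frac5{18}+\varepsilon.
\end{equation}
In the soundness case $\val(G)\ge\int_0^1\Gamma_\rho(r)\,dr-\varepsilon$. The integral equals $\Pr[X-Z\le0,\ Y-Z\le0]$ for a standard normal $Z$ independent of $X,Y$. The two differences have correlation $(1+\rho)/2=1/4$, so
\begin{equation}\label{eq:regno}
\val(G)\ge\frac14+\frac{\arcsin(1/4)}{2\pi}-\varepsilon.
\end{equation}

\subsection{Amplification for Non-Regular Graphs}\label{sec:nonreg}
Let $\bar G$ be the disjoint union of $K$ copies of the graph $G$ from Theorem~\ref{thm:red}, where the weights in the $j$-th copy are multiplied by $j^{-2}$. The relevant quantities are
\[
C=\frac q2\big(1+\sqrt{|\rho|}\big),\qquad S=\int_0^1\sqrt{\Phi(\kappa\Phi^{-1}(r))}\,dr,\qquad\text{where }\kappa=\frac1{\sqrt{2q-1}}.
\]
This $\kappa$ is the one in Fact~\ref{fact:gauss}(b).

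\begin{lemma}\label{lem:amp}
Let $\varepsilon=1/K$ and $N=K\sum_{j\le K}j^{-2}$.
\begin{itemize}
\item \emph{Completeness:} If $\Opt(\Lambda)\ge1-\gamma$, then $N\val(\bar G)\le2C^2(1+\ln K)+2$.
\item \emph{Soundness:} If $\Opt(\Lambda)\le\gamma$, then $N\val(\bar G)\ge2S^2\ln K-3$.
\end{itemize}
\end{lemma}
\begin{proof}
Rescale time so that a whole copy takes one unit. If $f_t^j$ is the restriction of a schedule to copy $j$, then $N$ times its cost is $\int_0^K\sum_jj^{-2}w(f_t^j)\,dt$.

For completeness, give the set $V_1$ of copy $j$ the key $j$, and its set $V_2$ the key $j/\sqrt{|\rho|}$. Visit these sets in order of their keys, and all the sets $V_3$ afterwards. At most $y(1+\sqrt{|\rho|})$ sets have key at most $y$, and each takes time $q/2$. So a set with key $y$ is finished by time $Cy$. Consequently
\[
w(f_t^j)\le q\cdot1[t<Cj]+(1-q)\cdot1\big[t<Cj/\sqrt{|\rho|}\big]+\varepsilon.
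\]
Since $q+(1-q)/\sqrt{|\rho|}=2C$, the integral is at most $2C^2\sum_{j\le K}1/j+2\varepsilon K$.

For soundness, let $J=\int_0^1\sqrt{\Gamma_\rho'(r)}\,dr=\sqrt2S$, and define
\[
\psi(y)=\int_0^1\min\big(\Gamma_\rho'(r)/y^2,\,1\big)\,dr.
\]
This function is nonincreasing and at most $\min(1,y^{-2})$. We have $\int_0^\infty\psi=2J$, because $\int_0^\infty\min(d/y^2,1)\,dy=2\sqrt d$. Splitting the integral defining $\psi$ at any point $r$ gives
\begin{equation}\label{eq:psi}
\psi(y)\le\Gamma_\rho(r)/y^2+1-r.
\end{equation}
Fix a schedule and a time $t$, and let $r_j=\E f_t^j$, so that $\sum_j(1-r_j)=t$. For $s>0$, apply \eqref{eq:psi} with $y=sj$ and $r=r_j$, and sum over $j$:
\[
\sum_j\frac{\Gamma_\rho(r_j)}{j^2}\ge s^2\sum_{j\le K}\psi(sj)-s^2t\ge s\int_s^{sK}\psi-s^2t\ge2Js-s^2(t+1)-\frac1K.
\]
Choosing $s=J/(t+1)$ and using Theorem~\ref{thm:red}, we get
\[
\sum_jj^{-2}w(f_t^j)\ge\frac{J^2}{t+1}-\frac1K-2\varepsilon.
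\]
Integrating over $[0,K]$ proves the claim.
\end{proof}

As $K\to\infty$, the gap in Lemma~\ref{lem:amp} tends to $(S/C)^2$. We take $q=29/50$, for which $|\rho|=21/29$, $\kappa=5/2$, and $C<0.53678$. By symmetry,
\[
S=\frac12+\frac25\int_0^\infty\Big(\sqrt{\Phi(y)}+\sqrt{\Phi(-y)}-1\Big)\,\phi\Big(\frac{2y}5\Big)\,dy\approx0.59875.
\]
The integrand is positive and decreasing, so the value can be checked to any accuracy with Riemann sums. In particular $S>0.5987$, and
\begin{equation}\label{eq:ratio}
(S/C)^2>1.244.
\end{equation}

\section{Removing Weights and the Proofs of the Hardness Results}\label{sec:weights}
As in \cite{Sta22}, we replace vertices by clouds and weighted edges by pseudorandom graphs. Our soundness already covers fractional sets, so the standard point-line incidence graphs will do.

\begin{lemma}\label{lem:weights}
Fix $\eta>0$. Given a weighted graph $G$ with polynomially bounded integer weights, one can construct in polynomial time a simple graph $H$ with
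\[
\Big|\frac{\MSVC(H)}{|V(H)|\,|E(H)|}-\val(G)\Big|\le\eta.
\]
If $G$ is regular, then so is $H$.
\end{lemma}
\begin{proof}
Let $p$ be a prime of polynomial size that exceeds all weights $M_{uv}$ and is large in terms of $\eta$. Let $V(H)=V\times\mathbb F_p^2$, and join $(u,a,b)$ to $(v,c,d)$ if
\[
a\ne c\qquad\text{and}\qquad b+d-ac\in\{0,\dots,M_{uv}-1\}.
\]
The graph is simple, and $(u,a,b)$ has degree $(p-1)\sum_vM_{uv}$.

Let $A_j$ be the symmetric $0/1$ matrix on $\mathbb F_p^2$ of the relation $b+d-ac=j$. Its row sums are $p$. The rows $(a,b)$ and $(a',b')$ have exactly one common $1$ if $a\ne a'$, and none if $a=a'$ and $b\ne b'$. So $A_j^2$ has eigenvalues $0$ and $p$ on vectors of sum zero, and there $A_j$ has norm at most $\sqrt p$. The entries with $a=c$ form a permutation matrix.

Now let $X\subseteq V(H)$ have density $f(v)$ in the cloud of $v$. By the above, the number of ordered adjacent pairs of $X$ from the cloud of $u$ to the cloud of $v$ is $M_{uv}p^3(f(u)f(v)\pm2p^{-1/2})$. Therefore
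\begin{equation}\label{eq:mix}
w_H(X)=w_G(f)\pm O(p^{-1/2}).
\end{equation}

Given an ordering of $H$, record the densities of the unvisited vertices after each step, and interpolate linearly. This is a schedule, and by \eqref{eq:mix} its cost exceeds the normalized cost of the ordering by at most $O(p^{-1/2})$. Conversely, given a schedule, let $X_t$ consist of the first $\lfloor p^2(1-f_t(v))\rfloor$ points of each cloud. These sets are nested and $|X_t|\le t|V(H)|$. By \eqref{eq:mix}, an ordering that has all of them as prefixes has normalized cost at most $\int_0^1w_G(f_t)\,dt+O(p^{-1/2})$.
\end{proof}

To prove Theorem~\ref{thm:main}, take $q=29/50$. By \eqref{eq:ratio}, for a large constant $K$ the two bounds in Lemma~\ref{lem:amp} are positive constants whose ratio exceeds $1.244$. We multiply the weights of $\bar G$ by $(K!)^2$ and apply Lemma~\ref{lem:weights} with a small enough $\eta$. Theorem~\ref{thm:reghard} follows in the same way from \eqref{eq:regyes} and \eqref{eq:regno}. \qed

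\section{Approximating Min Sum Vertex Cover on General Graphs}\label{sec:alg}
In this section we prove Theorem~\ref{thm:alg}. We use the constants
\[
h=0.0105,\qquad c=5.6,\qquad A=\frac32+\frac1{2c},\qquad B=1-h+hc,
\]
for which $AB<1.6661<5/3$. Let $\varepsilon>0$ be a small constant and $\ell$ a large integer constant. Put $\theta=c^{1/\ell}$ and $K=\lceil(\theta-1)^{-2}\rceil$. We look at the times $T_i=\theta^i$ for $i\in\mathbb Z$, so that $T_{i-\ell}=T_i/c$. Fix an optimal ordering, and let $U_i^*$ be the number of edges left uncovered by its first $\min(n,\lfloor T_i\rfloor)$ vertices.

A \emph{window} is a set of $K$ consecutive integers. The heart of the algorithm is the following lemma.

\begin{lemma}\label{lem:window}
Given a window $I$ and weights $\omega_i\ge0$, one can find in randomized polynomial time, with probability at least $1-n^{-2}$, an increasing chain of sets $R_i\subseteq V$, $i\in I$, such that $|R_i|\le(A+\varepsilon)T_i$ and
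\[
\sum_{i\in I}\omega_iU(R_i)\le(1-\varepsilon)^{-2}\sum_{i\in I}\omega_i\big((1-h)U_i^*+hU^*_{i-\ell}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\mathcal J$ be a residue class modulo $K$, and cut $\mathbb Z$ into windows that end at the elements of $\mathcal J$. Apply Lemma~\ref{lem:window} to each window, with $\omega_i=T_i(\theta-1+1[i\in\mathcal J])$. If all times in a window are below $1$ we take $R_i=\emptyset$, and if all are above $n$ we take $R_i=V$. Thus only $O(\log n)$ windows need any work. The sets
\[
S_i=R_i\cup\bigcup_{j\in\mathcal J,\,j<i}R_j
\]
are nested, and we let $\sigma$ be an ordering that has all of them as prefixes. We have
\[
|S_i|\le(A+\varepsilon)\Big(T_i+\sum_{j\in\mathcal J,\,j<i}T_j\Big)=(A+\varepsilon)\sum_{j<i}\omega_j.
\]
An edge first covered by $S_i$ pays at most $|S_i|$, and it is uncovered by $R_j$ for every $j<i$. Hence
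\[
\SVC_G(\sigma)\le(A+\varepsilon)\sum_j\omega_jU(R_j)\le\frac{A+\varepsilon}{(1-\varepsilon)^2}\sum_i\omega_i\big((1-h)U_i^*+hU^*_{i-\ell}\big).
\]
We try all $K$ classes $\mathcal J$ and keep the best ordering. The average of $\omega_i$ over the classes is at most $\theta(\theta-1)T_i$. Moreover, $\sum_iT_iU^*_{i-\ell}=c\sum_iT_iU_i^*$, and
\[
(\theta-1)\sum_iT_iU_i^*=\theta\sum_i(T_i-T_{i-1})U_i^*\le\theta\MSVC(G).
\]
So the ratio is at most $(A+\varepsilon)B\theta^2(1-\varepsilon)^{-2}$, which is below $5/3$ for small $\varepsilon$ and large $\ell$.
\end{proof}

It remains to prove Lemma~\ref{lem:window}. Let $I=\{i_0,\dots,i_1\}$, $I^+=\{i_0-\ell,\dots,i_1\}$, and $T=T_{i_1}$. If $T$ is below any fixed constant, we search through all chains with $|R_i|\le T_i$. This suffices, since $U_i^*\le U^*_{i-\ell}$. We may therefore assume that $T$ is large.

\subsection{The Relaxation}
Each vertex has a label $t_v\in I^+\cup\{\infty\}$, and we write $y_{v,i}=1[t_v\le i]$. For a constant $r$ chosen below, a solution consists of consistent probability distributions on the labels of all sets of at most $r+2$ vertices. After conditioning on any assignment of positive probability to at most $r$ vertices, we require that
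\begin{itemize}
\item $\sum_v\E y_{v,i}\le T_i$ for all $i\in I^+$, and
\item the covariance matrix of the variables $y_{v,i}$ is positive semidefinite.
\end{itemize}
Write $x_{v,i}=\E y_{v,i}$, and $\xi_{e,i}=\E(1-y_{u,i})(1-y_{v,i})$ for an edge $e=\{u,v\}$. We minimize
\begin{equation}\label{eq:sdp}
\sum_{i\in I}\omega_i\sum_{e\in E}\big((1-h)\xi_{e,i}+h\xi_{e,i-\ell}\big).
\end{equation}
After multiplying each constraint by the probability of the conditioning event, this is a semidefinite program of polynomial size.\footnote{As is customary, we ignore the exponentially small errors in solving it and in sampling Gaussians.} The optimal ordering gives a feasible solution, so the optimum is at most $\sum_{i\in I}\omega_i((1-h)U_i^*+hU_{i-\ell}^*)$.

Given a solution, consider for each $v$ the chain $0\le y_{v,i_0-\ell}\le\dots\le y_{v,i_1}\le1$ of functions of $t_v$. Let $m_v$ be a convex combination of two consecutive members of this chain with $\E m_v=1/2$. It indicates whether $v$ comes before its median time. Note that for each $i$, either $m_v\le y_{v,i}$ everywhere or $m_v\ge y_{v,i}$ everywhere.

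\begin{lemma}\label{lem:cond}
Let $\eta>0$ and $r\ge|I^+|/(\eta\varepsilon)$. In polynomial time we can find a conditioning on fewer than $r$ vertices which increases \eqref{eq:sdp} by a factor of at most $(1-\varepsilon)^{-1}$, and after which, with the functions $m_v$ recomputed,
\begin{equation}\label{eq:decor}
\sum_v\Cov(m_u,m_v)^2\le\eta T\qquad\text{for every }u\in V.
\end{equation}
\end{lemma}
\begin{proof}
We use the potential argument of \cite{BRS11,RT12}. As long as some $u$ violates \eqref{eq:decor}, and for at most $r$ steps, sample $t_u$ and condition on it. The potential $\sum_v\sum_{i\in I^+}\Var(y_{v,i})$ starts at no more than $|I^+|T$. In each step its expected decrease is
\[
\sum_{v,i}\Var\big(\E[y_{v,i}\mid t_u]\big)\ge\sum_v\Var\big(\E[m_v\mid t_u]\big)\ge\sum_v\Cov(m_u,m_v)^2>\eta T,
\]
by the convexity of variance and by Cauchy--Schwarz. So the expected number of steps is at most $|I^+|/\eta$, and with probability at least $1-\varepsilon$ we stop after fewer than $r$ steps. The objective is nonnegative and its expectation is preserved, so one of these outcomes has the required value. The process has constantly many outcomes, and we inspect all of them.
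\end{proof}

\subsection{The Rounding}
We work with the conditioned solution. The matrix $(4\Cov(m_u,m_v))_{u,v}$ is positive semidefinite, and its diagonal entries are at most $1$. So we can sample jointly normal standard variables $Z_v$ with correlations $\rho_{uv}=4\Cov(m_u,m_v)$ for $u\ne v$. We also sample independent uniform $\alpha_v\in[0,1]$. For $i\in I$ put
\[
P_{v,i}=\big(1-\tfrac32x_{v,i}\big)_+,\qquad p_{v,i}=\big(P_{v,i}-\tfrac12x_{v,i-\ell}\big)_+,
\]
and for $P\in[0,1]$ put $a(P)=\min(1,\frac54P)$ and $b(P)=\max(P,\frac45)$, so that $a(P)b(P)=P$. We leave $v$ \emph{out} of $R_i$ exactly when
\[
\Phi(Z_v)<a(P_{v,i})\qquad\text{and}\qquad\alpha_v<b(P_{v,i})\,\frac{p_{v,i}}{P_{v,i}},
\]
where $0/0=0$. Both thresholds are nonincreasing in $i$, so the sets form a chain. Also $\Pr[v\notin R_i]=p_{v,i}$, which gives
\begin{equation}\label{eq:load}
\E|R_i|\le\tfrac32T_i+\tfrac12T_{i-\ell}=AT_i.
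\end{equation}

Informally, a vertex is picked with $3/2$ times its probability in the relaxation, and after a delay the factor is raised to $2$. The first fifth of the probability is spent independently, which limits the damage on edges with $\rho_{uv}>0$. The following inequality, proved in the appendix, says that the factor $3/2$ already covers an edge almost as well as the relaxation does. Define
\[
F_\rho(P,P')=b(P)\,b(P')\,\Gamma_\rho(a(P),a(P')).
\]

\begin{lemma}\label{lem:ineq}
Let $P,P',\xi\in[0,1]$ and $\delta\in[0,\frac12]$ satisfy
\begin{equation}\label{eq:hyp}
P+P'\le\tfrac12(1+3\xi),\qquad(\tfrac14-P)_++(\tfrac14-P')_+\ge\tfrac32(\delta-\xi).
\end{equation}
Then $F_{4\delta-1}(P,P')\le h+(1-h)\xi$.
\end{lemma}

\begin{lemma}\label{lem:edge}
An edge $e=\{u,v\}$ is left uncovered by $R_i$ with probability at most $(1-h)\xi_{e,i}+h\xi_{e,i-\ell}$.
\end{lemma}
\begin{proof}
We drop the index $i$, and write $\xi=\xi_{e,i}$ and $\xi^-=\xi_{e,i-\ell}$. We may assume that $p_u,p_v>0$, so that no truncation occurs in their definitions. The probability in question is
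\[
F_{\rho_{uv}}(P_u,P_v)\cdot\frac{p_u}{P_u}\cdot\frac{p_v}{P_v}.
\]
Let $\delta=\E(1-m_u)(1-m_v)\in[0,\frac12]$, so that $\rho_{uv}=4\delta-1$. The first condition in \eqref{eq:hyp} is the union bound $x_u+x_v\ge1-\xi$. For the second, take expectations in
\[
(1-m_u)(1-m_v)\le(1-y_u)(1-y_v)+(y_u-m_u)_++(y_v-m_v)_+.
\]
As $y_u$ and $m_u$ are comparable, $\E(y_u-m_u)_+=(x_u-\frac12)_+=\frac23(\frac14-P_u)_+$, and likewise for $v$. So Lemma~\ref{lem:ineq} applies. Next,
\[
\frac{p_u}{P_u}\cdot\frac{p_v}{P_v}\le\min\Big(\frac{p_u}{P_u},\frac{p_v}{P_v}\Big)\le\frac{p_u+p_v}{P_u+P_v}=1-\frac{x_{u,i-\ell}+x_{v,i-\ell}}{2(P_u+P_v)}\le1-\frac{1-\xi^-}{1+3\xi}.
\]
Since $h+(1-h)\xi\ge h(1+3\xi)$, the probability is at most $h+(1-h)\xi-h(1-\xi^-)$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Fix $i\in I$, and let $Q$ be the set of vertices with $x_{v,i}>2/15$. Then $|Q|\le7.5T$. For $v\notin Q$ we have $a(P_{v,i})=1$, so the event $v\in R_i$ depends only on $\alpha_v$. For distinct $u,v\in Q$, Fact~\ref{fact:gauss}(e) bounds the covariance of the two events by $|\rho_{uv}|/4=|\Cov(m_u,m_v)|$. By \eqref{eq:load}, \eqref{eq:decor} and Cauchy--Schwarz,
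\[
\Var|R_i|\le AT+|Q|\sqrt{|Q|\eta T}\le2T+21\sqrt\eta\,T^2.
\]
We have $T\le\theta^KT_i$. So if the constant $\eta$ is small enough and $T$ is large enough, Chebyshev's inequality shows that all the bounds $|R_i|\le(A+\varepsilon)T_i$ hold with probability at least $1-\varepsilon/2$.

By Lemma~\ref{lem:edge} and Markov's inequality, with probability at least $\varepsilon$ the sum $\sum_i\omega_iU(R_i)$ is at most $(1-\varepsilon)^{-1}$ times the value \eqref{eq:sdp} of the conditioned solution. Thus one rounding succeeds with probability at least $\varepsilon/2$. We repeat it $O(\varepsilon^{-1}\log n)$ times, and return the best chain among those that obey the size bounds.
\end{proof}

\section{Approximating Min Sum Vertex Cover on Regular Graphs}\label{sec:reg}
The algorithms in \cite{FLT04,Sta22,BDMOS26} visit a set $S$ and then its complement, with $S$ chosen by an algorithm for Max-$k$-Vertex-Cover. We keep this outline, but observe that any large cut will serve, whatever the sizes of its sides.

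\begin{proof}[Proof of Theorem~\ref{thm:regalg}]
Let $G$ be regular with $n$ vertices and $m$ edges. If $|S|=xn$ and $S$ cuts $\lambda m$ edges, then counting degrees gives
\[
w(S)=x-\lambda/2,\qquad w(V\setminus S)=1-x-\lambda/2.
\]
Let the maximum cut have $(1-s)m$ edges. Since $\lambda\le\min(2x,1-s)$, every ordering satisfies
\[
\frac{\SVC_G(\sigma)}{nm}\ge\int_0^1\max\Big(1-2x,\ \frac{1+s}2-x,\ 0\Big)\,dx=\frac{1+s^2}4.
\]
The algorithm of Goemans and Williamson \cite{GW95} finds a set $S$ with $\E\lambda\ge0.8785(1-s)$. We visit $S$ in a random order, and then $V\setminus S$ in a random order. Given $S$, the expected cost divided by $nm$ is, up to $O(1/n)$,
\[
\lambda\cdot\frac x2+\Big(x-\frac\lambda2\Big)\frac x3+\Big(1-x-\frac\lambda2\Big)\frac{1+2x}3=\frac{1+x-x^2}3-\frac\lambda6\le\frac5{12}-\frac\lambda6.
\]
The ratio is therefore at most $O(1/n)$ plus
\[
\frac{1.081+0.586s}{1+s^2}\le\frac{1.081+\sqrt{1.081^2+0.586^2}}2<1.1554.
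\]
Graphs of bounded size are solved exactly.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:ineq}}
We reduce the lemma to two inequalities in one variable, which we prove first.

\begin{lemma}\label{lem:table}
The following bounds hold.
\begin{itemize}
\item[(i)] $\Gamma_{4\delta-1}\big(\frac5{16}-\frac{15}8\delta,\ \frac5{16}+\frac{15}8\delta\big)\le0.0164$ for $0\le\delta\le\frac16$.
\item[(ii)] $\Gamma_{4\delta-1}\big(\frac5{16}-\frac{15}{16}\delta\big)\le0.0164$ for $0\le\delta\le\frac13$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\delta\in[\delta',\delta'']$. By Fact~\ref{fact:gauss}(a) and (c), neither expression decreases if we replace $\delta$ by $\delta''$ in the correlation and by $\delta'$ in the arguments. So each interval requires a single bivariate normal probability. The tables give upper bounds on these probabilities.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
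\multicolumn{7}{|c|}{Part (i)}\\\hline
$\delta'$&0&0.070&0.085&0.093&0.099&0.103\\
$\delta''$&0.070&0.085&0.093&0.099&0.103&0.107\\
bound&0.0142&0.0155&0.0159&0.0162&0.0161&0.0162\\\hline
$\delta'$&0.107&0.111&0.115&0.120&0.127&0.138\\
$\delta''$&0.111&0.115&0.120&0.127&0.138&$1/6$\\
bound&0.0163&0.0162&0.0163&0.0163&0.0161&0.0163\\\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|c|c|c|}\hline
\multicolumn{6}{|c|}{Part (ii)}\\\hline
$\delta'$&0&0.07&0.11&0.15&0.18\\
$\delta''$&0.07&0.11&0.15&0.18&0.20\\
bound&0.0142&0.0132&0.0154&0.0138&0.0117\\\hline
\end{tabular}
\end{center}
For the rest of (ii), put $a=\frac5{16}(1-3\delta)$. If $\frac15\le\delta\le\frac14$, the value is at most $a^2\le\frac1{64}$. If $\frac14\le\delta\le\frac13$, Fact~\ref{fact:gauss}(e) bounds it by $a^2+(4\delta-1)a\le(\frac5{64})^2+\frac5{16}\cdot\frac1{48}<0.013$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
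Assume $P\le P'$. Write $\rho=4\delta-1$, $F=F_\rho(P,P')$, and $\bar P=(1+3\xi)/4$, so that $P+P'\le2\bar P$. Note that $\bar P^2\le\xi$ for $\xi\in[\frac19,1]$.

If $P'\ge\frac45$, then $\bar P\ge\frac25$ and $\xi\ge\frac15$, so $F=PP'\le\bar P^2\le\xi$. From now on $P'\le\frac45$. In this range
\[
F_\rho(P,P')=\tfrac{16}{25}\,\Gamma_\rho\big(\tfrac54P,\tfrac54P'\big)\le\tfrac45P.
\]

\emph{Case 1: $\delta\le\xi$.} If $\xi\ge\frac12$, then $F\le\frac45\bar P\le\xi$. Otherwise $\bar P\le\frac58$, and Fact~\ref{fact:gauss}(a) and (c) give $F\le F_{4\xi-1}(\bar P,\bar P)$. We distinguish three ranges.
\begin{itemize}
\item If $\frac14\le\xi\le\frac12$, then by Fact~\ref{fact:gauss}(e),
\[
F\le\bar P^2+(4\xi-1)\bar P\big(\tfrac45-\bar P\big)=\xi-\tfrac3{40}(1-2\xi)(1+6\xi-15\xi^2)\le\xi.
\]
\item If $\frac19\le\xi\le\frac14$, then the correlation is nonpositive, and $F\le\bar P^2\le\xi$.
\item If $\xi\le\frac19$, then $\Gamma_{4\xi-1}(\frac12)=\frac1\pi\arcsin\sqrt{2\xi}\le\frac13\sqrt{2\xi}$. By Fact~\ref{fact:gauss}(d) and the AM--GM inequality,
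\[
F\le\tfrac{\sqrt2}{12}(1+3\xi)^2\sqrt\xi\le0.118\sqrt\xi+0.276\,\xi\le0.005+0.976\,\xi\le h+(1-h)\xi.
\]
\end{itemize}

\emph{Case 2: $\delta>\xi$ and $P'>\frac14$.} Let $P_0(\xi)=\frac14-\frac32(\delta-\xi)$ and $P_1=\frac14+\frac32\delta$. By \eqref{eq:hyp} we have $P\le P_0(\xi)$ and $P+P'\le P_0(\xi)+P_1$. If $\delta\ge\frac14$, then $F\le P_0(\xi)\le\xi$.

Otherwise $\rho<0$ and $P_1<\frac45$. Fact~\ref{fact:gauss}(a) and (c) give $F\le g(\xi)$, where $g(\xi')=F_\rho(P_0(\xi')_+,P_1)$ for $\xi'\in[0,\delta]$. The function $g$ is convex by Fact~\ref{fact:gauss}(d), so it is enough to check $g(\xi')\le h+(1-h)\xi'$ at the two endpoints. At $\xi'=\delta$ this is Case 1. At $\xi'=0$, either $\delta>\frac16$ and $g(0)=0$, or Lemma~\ref{lem:table}(i) gives $g(0)\le\frac{16}{25}\cdot0.0164<h$.

\emph{Case 3: $\delta>\xi$ and $P'\le\frac14$.} Now \eqref{eq:hyp} gives $P+P'\le2P_2(\xi)$, where $P_2(\xi)=\frac14-\frac34(\delta-\xi)$. By Fact~\ref{fact:gauss}(a) and (c), $F\le g(\xi)$, where $g(\xi')=F_\rho(P_2(\xi')_+,P_2(\xi')_+)$. This function is convex on $[0,\delta]$ by Fact~\ref{fact:gauss}(b). The endpoint $\xi'=\delta$ is again Case 1. At $\xi'=0$, either $\delta>\frac13$ and $g(0)=0$, or Lemma~\ref{lem:table}(ii) gives $g(0)<h$.
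\end{proof}

\end{document}
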